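\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\IP}{\{\mathbf{I}-\mathbf{P}\}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\SD}{\mathsf{D}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\ST}{\mathsf{T}}
\newcommand{\SM}{\mathsf{M}}
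\newcommand{\dd}{\,{\rm d}}
\newcommand{\dt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\dB}[1]{\dot B^{#1}_{2,\infty}}
\newcommand{\nF}{|\!|\!|\Phi|\!|\!|}
\newcommand{\Err}{{\rm Err}}
\allowdisplaybreaks

\begin{document}

\title[Time-periodic solutions to the 3D VMB system]{Time-periodic solutions of the Vlasov-Maxwell-Boltzmann system with external forces and currents in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the small-amplitude time-periodic problem for the two-species hard-sphere Vlasov-Maxwell-Boltzmann (VMB) system in $\R^3$, driven by general external forces and an external current. The linearized system lacks a spectral gap at both ends of the frequency range: it is diffusive at low frequencies and of regularity-loss type at high frequencies. We first show that a small forcing which is merely bounded in time generates a global solution whose norm stays bounded, with no loss of derivatives. At low frequencies we extend to the Maxwell equations a cancellation found by Duan, Ni and Yang for the Poisson coupling. At high frequencies we combine velocity averaging with the wave-particle resonance to obtain a dissipation estimate in which the field loses half a derivative and the velocity averages gain half a derivative. We then prove that any two small solutions approach each other at an algebraic rate. It follows that a periodic forcing of any period produces a unique small time-periodic solution, which is non-negative and asymptotically stable. Time-independent forcings produce stable stationary solutions.
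\end{abstract}

\subjclass[2020]{35Q20, 35Q83, 35Q61, 35B10, 35B35}
\keywords{Vlasov-Maxwell-Boltzmann system, time-periodic solution, regularity loss, velocity averaging, asymptotic stability}
\maketitle

\section{Introduction}

\subsection{Problem}
A dilute plasma of two species, subject to given forces $G_\pm=G_\pm(t,x)\in\R^3$ and a given divergence-free current $J=J(t,x)\in\R^3$, is governed by the Vlasov-Maxwell-Boltzmann (VMB) system
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\partial_tF_\pm+v\cdot\nabla_xF_\pm+\big(\pm(E+v\times B)+G_\pm\big)\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
&\partial_tE-\nabla_x\times B=-\int_{\R^3}v(F_+-F_-)\dd v-J,\qquad \partial_tB+\nabla_x\times E=0,\\
&\nabla_x\cdot E=\int_{\R^3}(F_+-F_-)\dd v,\qquad\nabla_x\cdot B=0.
\end{aligned}\right.
\end{equation}
The unknowns are the densities $F_\pm(t,x,v)\ge0$, with $x,v\in\R^3$, and the field $(E,B)(t,x)$. The physical constants are normalized to one, and the collisions are those of hard spheres:
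\[
Q(F,H)=\int_{\R^3}\!\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\big(F(v')H(v_*')-F(v)H(v_*)\big)\dd\omega\dd v_*,
\]
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$.

Write $\Phi=(G_+,G_-,J)$ for the forcing. When $\Phi=0$, the system has the rest state
\[
F_\pm=M:=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad E=B=0.
\]
The time-periodic problem asks whether a small forcing with $\Phi(t+T)=\Phi(t)$ sustains a $T$-periodic solution near the rest state, and whether this solution attracts the nearby ones. We answer both questions affirmatively.

\subsection{Previous works}
For $\Phi=0$, global classical solutions near $M$ were constructed by Guo \cite{Guo} on the torus and by Strain \cite{Strain} in $\R^3$. Duan and Strain \cite{DS} obtained the optimal decay in $\R^3$ from a Lyapunov functional which damps the frequency $k$ at the rate $|k|^2/(1+|k|^2)^2$. The degeneracy as $|k|\to\infty$ is called regularity loss. It cannot be removed: Li, Yang and Zhong \cite{LYZ} showed that the linearized operator has high-frequency eigenvalues with real part of order $-1/|k|$. In the nonlinear energy inequalities of \cite{DS,LYZ}, an energy containing $N$ derivatives of $(E,B)$ has a dissipation containing at most $N-1$. For one species and for other collision kernels, see \cite{Duan,DLYZ,LXZ}. These works concern the relaxation of an initial disturbance, and none of them allows a persistent forcing.

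The construction of periodic solutions from a stability estimate goes back to Serrin \cite{Serrin}. For the Boltzmann equation, periodic sources were treated by Ukai \cite{Ukai} and Ukai and Yang \cite{UY}, and periodic forces in dimensions at least five by Duan, Ukai, Yang and Zhao \cite{DUYZ}. In three dimensions one needs a space containing the tail $1/|x|$. Yamazaki \cite{Yam} used weak $L^3$ for the Navier-Stokes equations, and Deguchi \cite{Deg} used $\dB{1/2}$ for the Navier-Stokes-Fourier system. With the latter space, Duan and Ni \cite{DN} solved the problem for the forced Boltzmann equation in $\R^3$. Soft potentials with a periodic source and the Fokker-Planck equation were treated in \cite{LLZZ} and \cite{DLNZ}.

The work closest to ours is that of Duan, Ni and Yang \cite{DNY} on the Vlasov-Poisson-Boltzmann system. There the momentum and energy moments of the self-consistent force cannot be estimated as products in $\dB{-3/2}$. They are instead rewritten, by means of the field equation and the balance laws, in terms of space and time derivatives of quadratic expressions. This idea is our starting point.

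For the Maxwell coupling, Ibrahim, Lemari\'e-Rieusset and Masmoudi \cite{ILM} constructed stable periodic solutions of the incompressible Navier-Stokes-Maxwell system, in which Ohm's law damps all high frequencies at a uniform rate. The argument of \cite{DNY} also relies on a uniform damping of high frequencies. This is unavailable for \eqref{VMB}. To our knowledge, the time-periodic problem for \eqref{VMB} has been open, as has the existence of globally bounded solutions under a general non-decaying forcing.

\subsection{Main results}
Put $F_\pm=M+\sqrt Mf_\pm$, $f=(f_+,f_-)$ and $U=(f,E,B)$. We use the notation
\begin{gather*}
\mm=(\sqrt M,\sqrt M),\quad q={\rm diag}(1,-1),\quad G={\rm diag}(G_+,G_-),\quad\phi=v\,q\mm,\quad\SD=\nabla_v-\tfrac v2,\\
\Gamma_\pm(f,g)=M^{-1/2}Q\big(\sqrt Mf_\pm,\sqrt M(g_++g_-)\big),\qquad Lf=-\Gamma(\mm,f)-\Gamma(f,\mm).
\end{gather*}
Let $\lr{\cdot,\cdot}$ be the inner product of $L^2_v$, summed over the species. The charge and the current are $\rho(f)=\lr{f,q\mm}$ and $\jj(f)=\lr{f,\phi}$. Then \eqref{VMB} becomes
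\begin{equation}\label{P}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+Lf-E\cdot\phi=\CN(U,U)-G\cdot\SD f+G\cdot v\,\mm,\\
&\partial_tE-\nabla_x\times B+\jj(f)=-J,\qquad\partial_tB+\nabla_x\times E=0,\\
&\nabla_x\cdot E=\rho(f),\qquad\nabla_x\cdot B=0,
\end{aligned}\right.
\end{equation}
where
\[
\CN(U,U')=\Gamma(f,f')-q(E+v\times B)\cdot\SD f'.
\]
Initial data are always assumed to satisfy \eqref{P}$_3$.

Let $\FP$ be the orthogonal projection onto $\ker L$, and let $\chi=\chi(D_x)$ be a smooth cut-off to $|k|\le4/3$. We split
\[
U=U^\flat+W,\qquad U^\flat=(f^\flat,0,\chi B),\quad f^\flat=\chi\FP f,\qquad W=(w,E,B-\chi B).
\]
For $\partial^\gamma=\partial_x^\alpha\partial_v^\beta$ with $\gamma=(\alpha,\beta)$, set
\[
|f|_\ell=\|\lr v^\ell f\|_{L^2_v},\qquad|U|_\ell^2=|f|_\ell^2+|E|^2+|B|^2,\qquad\|U\|_{H^n_\ell}^2=\sum_{|\gamma|\le n}\int_{\R^3}|\partial^\gamma U|_\ell^2\dd x.
\]
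With the dyadic blocks $\dot\Delta_j$ in $x$, let $\|U\|_{\dB s}=\sup_j2^{js}\|\dot\Delta_jU\|_{L^2}$. Our norms are
\begin{equation}\label{norms}
\|U\|_{X^{s,n}_\ell}=\|U\|_{\dB s}+\|W\|_{H^n_\ell},\qquad
\|U\|_{\CE^N}=\|U\|_{X^{1/2,N}_2}+\|W\|_{B^{N+1/2}_{2,\infty}}.
\end{equation}
The last norm is the inhomogeneous Besov norm, in $(x,v)$ for $w$ and in $x$ for the fields. Note that $H^{N+1}_2\subset\CE^N$.

Throughout, $N\ge6$ is an integer, $\Phi\in\mathcal C(\R;H^{N+2})$, $\nabla_x\cdot J=0$, and
\[
\nF=\sup_{t\in\R}\|\Phi(t)\|_{\dB{-3/2}\cap H^{N+2}}.
\]
A \emph{$\delta$-small solution} on an interval is a distributional solution of \eqref{P}, continuous in time with values in $\mathcal S'$, such that $\|U(t)\|_{X^{1/2,N}_2}\le\delta$ for all $t$.

We begin with the Cauchy problem, for which no periodicity is needed.

\begin{thm}\label{T1}
There are $\delta_0>0$ and $C_0\ge1$ such that, if $\|U_0\|_{\CE^N}+\nF\le\delta_0$, then \eqref{P} has a unique $C_0\delta_0$-small solution on $[0,\infty)$ with $U(0)=U_0$. It satisfies
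\begin{equation}\label{T1e}
\sup_{t\ge0}\|U(t)\|_{\CE^N}\le C_0\big(\|U_0\|_{\CE^N}+\nF\big).
\end{equation}
If $F_\pm\ge0$ at $t=0$, then $F_\pm\ge0$ for all $t\geq 0$.
\end{thm}

The next result compares two solutions with the same forcing.

\begin{thm}\label{T2}
For $0<\varepsilon<\frac12$ there are $\delta_1,C_1>0$ with the following property. Let $\nF\le\delta_1$, let $U^1,U^2$ be $\delta_1$-small solutions on $[0,\infty)$, and let $\widetilde U=U^1-U^2$. If $-1+\varepsilon\le s_0\le\frac12$ and $\widetilde U(0)\in\dB{s_0}$, then
\begin{equation}\label{T2e}
(1+t)^{\frac{s-s_0}2}\|\widetilde U(t)\|_{\dB s}+(1+t)^{\frac{1-\varepsilon-s_0}2}\|\widetilde W(t)\|_{H^{N-2}_1}\le C_1\|\widetilde U(0)\|_{X^{s_0,N-1}_1}
\end{equation}
for all $t\ge0$ and $s_0\le s\le1-\varepsilon$.
\end{thm}

These two theorems lead to the solution of the time-periodic problem.

\begin{thm}\label{T3}
For $0<\varepsilon<\frac12$ there is $\delta>0$ such that the following holds for every $T>0$ and every $T$-periodic forcing with $\nF\le\delta$.
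\begin{itemize}
\item (Existence) System \eqref{P} has a unique $\delta_1$-small solution $U_T$ on $\R$. It is $T$-periodic, its densities $F_\pm$ are non-negative, and
\[
\sup_{t\in\R}\|U_T(t)\|_{\CE^N}\le C_0\nF.
\]
If $\Phi$ is independent of $t$, so is $U_T$.
\item (Stability) If $\|U_0\|_{\CE^N}\le2C_0\delta$, then the solution $U$ of Theorem \ref{T1} satisfies
\begin{equation}\label{T3a}
\|(U-U_T)(t)\|_{X^{1-\varepsilon,N-2}_1}\le C(1+t)^{-\frac14+\frac\varepsilon2}\|U_0-U_T(0)\|_{\CE^N}.
\end{equation}
If also $U_0-U_T(0)\in L^2_v(L^p_x)$ with $\frac32\le\frac3p\le\frac52-\varepsilon$, then for $\frac32-\frac3p<s<1-\varepsilon$,
\begin{equation}\label{T3b}
\|(U-U_T)(t)\|_{L^2_v(\dot H^s_x)}\le C_s(1+t)^{-\frac s2-\frac32(\frac1p-\frac12)}\|U_0-U_T(0)\|_{\CE^N\cap L^2_v(L^p_x)}.
\end{equation}
Here the fields are measured in $\dot H^s_x$ and $L^p_x$.
\end{itemize}
\end{thm}

\begin{rem}
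Since $L^1\hookrightarrow\dB{-3/2}$, it suffices that $\Phi(t)$ be uniformly small in $L^1\cap H^{N+2}$. The forces need not be gradients, no symmetry or zero-mean condition is imposed, and $\delta$ does not depend on $T$. The choice $U_0=0$ is allowed, so a plasma initially at rest converges to $U_T$.
\end{rem}

\begin{rem}
The rate in \eqref{T3b} is that of the heat equation. Every $p\in(\frac65,2]$ is covered by taking $\varepsilon$ small. The corresponding range for the Poisson coupling in \cite{DNY} is $(\frac32,2]$.
\end{rem}

\subsection{Contributions and beyond}
\begin{itemize}
\item We extend the cancellation of \cite{DNY} to the Lorentz force. The identities needed are the classical balance laws for electromagnetic momentum and energy, which also appear in the study of hydrodynamic limits \cite{ASR}.
\item We prove a dissipation estimate for $(E,B)$ which loses only half a derivative and remains valid in the presence of a variable force (Proposition \ref{core}). This is the order suggested by the linear spectrum \cite{LYZ}. The averaging part of its proof adapts the commutator method of Jabin, Lin and Tadmor \cite{JLT}; see also \cite{AL}, and \cite{GLPS} for the classical averaging lemma.
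\item We turn this degenerate dissipation into a bound that is uniform in time, at the regularity of the data (Lemma \ref{top}).
\end{itemize}
The resonance we use involves particles with $v\cdot k=\pm|k|$. It is a feature of the non-relativistic system \eqref{VMB}, and we make no claim about the relativistic one. The one-species system, whose low-frequency dissipation is weaker \cite{Duan}, is not covered either.

\subsection{Strategies in the proofs}
At low frequencies, the time integral of the semi-group gains two derivatives in general and one for a microscopic source. The product of two functions in $\dB{1/2}$ lies in $\dB{-1/2}$. Hence every quadratic term has to be either microscopic or a divergence. We achieve this by adding the momentum and the energy of the field to $\FP f$.

At high frequencies, the obstacle is the top-order term
\begin{equation}\label{bad}
\iint q(\partial^\alpha_xE+v\times\partial_x^\alpha B)\cdot\SD f\;\partial^\alpha_xf\dd v\dd x.
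\end{equation}
Without forcing, one bounds $\partial^\alpha_x(E,B)$ by the energy and uses the square integrability in time of the other two factors. With forcing, these factors do not decay. We observe that \eqref{bad} involves $\partial_x^\alpha f$ only through a velocity average. Proposition \ref{core} places this average in $H^{1/2}_x$ and the field in $H^{-1/2}_x$, so that \eqref{bad} is absorbed by the dissipation.

The dissipation is still weaker than the energy, and Gr\"onwall's inequality alone gives linear growth. We therefore carry out the estimate after smoothing at every scale $1/\lambda$. The resulting energies obey a recursion in $\lambda$, which yields the bound in $B^{N+1/2}_{2,\infty}$. The same estimates with time weights apply to differences of solutions. Serrin's argument then produces $U_T$.

\subsection{Outline of this paper}
Section \ref{S2} contains the notation and the linear estimates. The nonlinear estimates and Theorem \ref{T1} are proved in Section \ref{S3}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}. The collision estimates and local existence are in the appendix.

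\section{Preliminaries}\label{S2}

\subsection{Notations}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2_{x,v}$ or $L^2_x$, and $\|g\|_p=\|\lr v^pg\|$ for the norm of $L^2_p$. The Fourier transform is unitary, and $k,\eta$ are dual to $x,v$. Constants may depend on $N$ and $\varepsilon$, but never on time.

A Fourier multiplier whose symbol and first $\eta$-derivatives are bounded acts boundedly on $L^2_p$ for $|p|\le1$. This follows by commuting with $v$, duality and interpolation. Splitting the integral at $y/2$ gives
\begin{equation}\label{conv}
\int_0^ye^{-c(y-\tau)}\min\{\tau^{-a},\tau^{-b}\}\dd\tau\lesssim(1+y)^{-b},\qquad0\le a<1,\quad a\le b.
\end{equation}

\subsection{Properties of $L$ and macro-micro decomposition}
The operator $L$ is symmetric, and (see \cite{Guo,DS})
\begin{equation}\label{coer}
\ker L={\rm span}\{\mm,\ q\mm,\ v_i\mm,\ |v|^2\mm\},\qquad\lr{Lf,f}\ge c|\IP f|_{1/2}^2.
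\end{equation}
In particular $\FP\phi=0$. The collision invariants give $\FP\Gamma(f,f)=0$.

Write $\Gamma=\Gamma^{\rm g}-\Gamma^{\rm l}$ for the gain and loss parts. Let $\Gamma_\psi$ be the operator obtained by replacing the factor $\sqrt{M(v_*)}$ in the integral defining $\Gamma$ by $\psi(v_*)$, where $\psi$ is a derivative of $\sqrt M$. The substitution $v_*=v+u$ shows that $\partial^\gamma\Gamma(f,g)$ is a combination of terms $\Gamma_\psi(\partial^{\gamma_1}f,\partial^{\gamma_2}g)$ with $\psi=\partial^{\gamma-\gamma_1-\gamma_2}\sqrt M$. By Lemma \ref{A1},
\begin{equation}\label{Gam}
|\Gamma_\psi(f,g)|_p\lesssim|f|_{p+1}|g|_0+|f|_0|g|_{p+1},\qquad p\ge-\tfrac12.
\end{equation}
We also have $L=\nu-\mathcal K$, where $\nu(v)\sim\lr v$ has bounded derivatives and
\[
\mathcal Kf=\Gamma^{\rm g}(\mm,f)+\Gamma^{\rm g}(f,\mm)-\Gamma^{\rm l}(\mm,f).
\]
By Lemma \ref{A1}, $\mathcal K$ is bounded on every $H^n_\ell$ with $\ell\ge0$.

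\subsection{Besov spaces and product estimates}
Homogeneous Besov spaces are realized in $\mathcal S'_h$, as in \cite[Chapter 2]{BCD}. We use the product laws
\begin{equation}\label{prod}
\begin{aligned}
\|ab\|_{\dB{\sigma-1}}&\lesssim\|a\|_{\dB{1/2}}\|b\|_{\dB\sigma},&&0\le\sigma<1,\\
\|ab\|_{\dB{\sigma-2}}&\lesssim\|a\|_{\dot B^{-1/2}_{2,1}}\|b\|_{\dB\sigma},&&\tfrac12\le\sigma<1.
\end{aligned}
\end{equation}
Their proof uses only Bony's decomposition and the inequalities of H\"older and Bernstein. They therefore hold for Hilbert-valued functions, with any bounded bilinear map as the product. By interpolation, $\|\Phi(t)\|_{\dot B^{-1/2}_{2,1}}\lesssim\nF$.

\begin{lem}\label{Lprod}
Let $\frac12\le s<1$ and $4\le n\le N$. If $|\gamma_1|\le N$, $|\gamma_2|\le n$ and $|\gamma_1|+|\gamma_2|\le n+2$, then for $p,p'\geq0$,
\[
\big\||\partial^{\gamma_1}U'|_{p'}\,|\partial^{\gamma_2}U|_p\big\|_{L^2_x}\lesssim\|U'\|_{X^{1/2,N}_{p'}}\|U\|_{X^{s,n}_p}.
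\]
The restriction $|\gamma_1|\le N$ can be dropped if $U'$ is replaced by $U'^\flat$ on the left, and $|\gamma_2|\le n$ can be dropped if $U$ is replaced by $U^\flat$. The estimate also holds for $|\gamma_1|\le N+1$ with $G$ and $\nF$ in place of $U'$ and its norm.
\end{lem}

\begin{proof}
Choose $3<r<3/s$ and $1/r+1/r'=1/2$. By Bernstein's inequality, all derivatives of $U'^\flat$ are in $L^r_x\cap L^\infty_x$ and all derivatives of $U^\flat$ are in $L^{r'}_x\cap L^\infty_x$, with any velocity weight. This handles the products containing a $\flat$ factor. For the product of $W'$ and $W$, either $|\gamma_1|\le N-2$ or $|\gamma_2|\le n-2$, and we use $H^2_x\hookrightarrow L^\infty_x$. The argument for $G\in H^{N+2}$ is the same.
\end{proof}

\subsection{Linearized VMB estimates}
Consider first the constant-coefficient system for $V=(f,E,B)$:
\begin{equation}\label{lin}
\left\{\begin{aligned}
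&\partial_tf+v\cdot\nabla_xf+Lf-E\cdot\phi=g^{\rm mic}+g',\\
&\partial_tE-\nabla_x\times B+\jj(f)=-J',\qquad\partial_tB+\nabla_x\times E=0,\\
&\nabla_x\cdot E=\rho(f),\qquad\nabla_x\cdot B=0,
\end{aligned}\right.
\end{equation}
where $\FP g^{\rm mic}=0$, $\rho(g')=0$ and $\nabla_x\cdot J'=0$.

\begin{prop}[{\cite[Section 3]{DS}}]\label{PDS}
If $g'=0$ and $J'=0$, there is a functional $\CE(t,k)\sim|\widehat V(t,k)|_0^2$ such that
\[
\partial_t\CE(t,k)+\frac{c|k|^2}{(1+|k|^2)^2}\CE(t,k)\le C|\widehat{g^{\rm mic}}(t,k)|_{-1/2}^2.
\]
\end{prop}

The vector $(g',-J',0)$ satisfies the constraints \eqref{lin}$_3$, so we may treat it by Duhamel's formula. For $j\le j_0$, with constants depending on $j_0$, we obtain
\begin{equation}\label{block}
\begin{aligned}
\|\dot\Delta_jV(t)\|\lesssim{}&e^{-c4^jt}\|\dot\Delta_jV(0)\|+\Big(\int_0^te^{-c4^j(t-\tau)}\|\dot\Delta_jg^{\rm mic}\|^2\dd\tau\Big)^{1/2}\\
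&+\int_0^te^{-c4^j(t-\tau)}\|\dot\Delta_j(g',J')\|\dd\tau.
\end{aligned}
\end{equation}

At high frequencies the force must be kept in the transport operator. Let
\begin{equation}\label{Kc}
K=K_0(t,x)+v\times K_1(t,x),\qquad\|\lr k\widehat K_0(t)\|_{L^1_k}+\|\lr k\widehat K_1(t)\|_{L^1_k}\le\delta\le1,
\end{equation}
be diagonal in the species. For $h=(h_+,h_-)$ and $z=(e,b)$, consider
\begin{equation}\label{lin2}
\left\{\begin{aligned}
&\partial_th+v\cdot\nabla_xh+K\cdot\nabla_vh+Lh-e\cdot\phi=r+r',\\
&\partial_te-\nabla_x\times b+\jj(h)=r'',\qquad\partial_tb+\nabla_x\times e=0,\qquad\nabla_x\cdot b=0.
\end{aligned}\right.
\end{equation}

\begin{prop}\label{core}
There is a quadratic form $\mathfrak E(h,z)\sim\|h\|^2+\|z\|^2$, independent of $K$, with the following property. If $(h,z)$ solves \eqref{lin2}, is bounded in $H^1_1$ and is Lipschitz in time with values in $L^2$, then
\[
\dt\mathfrak E(h,z)+c\big(\|h\|_{1/2}^2+\|h\|^2_{H^{1/2}_xH^{-3/2}_v}+\|z\|_{H^{-1/2}}^2\big)\le C\big(\delta\|\lr{D_x}^{-1}\nabla_vh\|_{1/2}^2+\mathsf r^2+\mathsf l^2\big),
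\]
where
\[
\mathsf r=\|r\|_{-1/2}+\|r'\|_{H^{-1/2}_xH^2_v}+\|r''\|_{H^{1/2}},\qquad\mathsf l=\|\lr{D_x}^{-1}(h,z,\nabla_x\cdot e)\|.
\]
\end{prop}

\begin{proof}
Let $R\ge1$ be a parameter, and put
\begin{gather*}
\mathsf d=\|h\|_{1/2},\qquad\mathsf d_1=\|\lr{D_x}^{-1}\nabla_vh\|_{1/2},\qquad\mathsf z=\|z\|_{H^{-1/2}},\\
\mathsf a=R^{-1/2}\|\lr{D_x}^{1/2}\lr{D_v/R}^{-3/2}h\|.
\end{gather*}
Constants are independent of $R$ unless indicated. We write $\Err$ for any quantity which, for every $\epsilon>0$, is bounded by $\epsilon(\mathsf d^2+\mathsf a^2+\mathsf z^2)+C_{\epsilon,R}(\mathsf r^2+\mathsf l^2)$.

\medskip\noindent\textbf{Step 1. The energy.}
Pair \eqref{lin2} with $(h,e,b)$. The transport terms vanish because $\nabla_v\cdot K=0$, and the coupling terms cancel. The sources contribute at most $C_R\mathsf r(\mathsf d+\mathsf a+\mathsf z)$. Interpolation in $x$ gives
\[
\|\FP h\|_{1/2}^2\lesssim\|\lr{D_v/R}^{-3/2}h\|^2\le C_R\,\mathsf a^{4/3}\mathsf l^{2/3}.
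\]
Hence, by \eqref{coer},
\begin{equation}\label{c1}
\dt\big(\|h\|^2+\|z\|^2\big)+c\,\mathsf d^2\le\Err.
\end{equation}

\medskip\noindent\textbf{Step 2. The velocity averages.}
Let $\SM=\sum_{i=1}^3\mathsf A_i\mathsf C_i$ be the real symmetric multiplier with symbol
\[
\mathfrak m(k,\eta)=\sum_{i=1}^3\frac{k_i}{\lr k}\,\frac{\eta_i}{(R^2+|\eta|^2)^{1/2}},
\]
where $\mathsf A_i$ acts in $x$ and $\mathsf C_i$ in $v$. These operators are bounded on $L^2_p$, $|p|\le1$, uniformly in $R$. The Fourier transform of $v\cdot\nabla_xh$ in $(x,v)$ is $-k\cdot\nabla_\eta\widehat h$, and
\[
k\cdot\nabla_\eta\mathfrak m=\frac{|k|^2(R^2+|\eta|^2)-(k\cdot\eta)^2}{\lr k(R^2+|\eta|^2)^{3/2}}\ge\frac{|k|^2}{\lr k}\,\frac1{R\lr{\eta/R}^3}.
\]
Since $|k|^2/\lr k\ge\frac12\lr k-\lr k^{-2}$, it follows that $2(\SM h,v\cdot\nabla_xh)\ge\frac12\mathsf a^2-\mathsf l^2$.

Next, $|(\SM h,Lh)|\lesssim\mathsf d^2$ and $|(\SM h,r+r')|\le C_R\mathsf r(\mathsf d+\mathsf a)$. As $|\mathfrak m|\le|\eta|/R$ and $\phi$ is a Schwartz function,
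\begin{equation}\label{gainR}
|(\SM h,e\cdot\phi)|\le R^{1/2}\mathsf a\,\|\lr{D_x}^{-1/2}\lr{D_v/R}^{3/2}\SM(e\cdot\phi)\|\lesssim R^{-1/2}\mathsf a\,\mathsf z.
\end{equation}

The operator $K\cdot\nabla_v$ is skew-symmetric, so its contribution is $([K\cdot\nabla_v,\SM]h,h)$. It is a sum of terms $a(t,x)\mathsf V$, where $\pm a$ is a component of $K_0$ or $K_1$, and $\mathsf V$ is either $\partial_{v_l}$ or $v_l\partial_{v_m}-v_m\partial_{v_l}$. We have
\[
[a\mathsf V,\mathsf A_i\mathsf C_i]=a\mathsf A_i[\mathsf V,\mathsf C_i]+[a,\mathsf A_i]\mathsf C_i\mathsf V.
\]
Here $[\mathsf V,\mathsf C_i]$ is either zero or one of the operators $\pm\mathsf C_l$. Also $|k/\lr k-k'/\lr{k'}|\le2|k-k'|/\lr{k'}$, so Young's inequality and \eqref{Kc} give $\|[a,\mathsf A_i]u\|_{L^2_x}\lesssim\delta\|u\|_{H^{-1}_x}$. Since $|\mathsf Vu|\lesssim\lr v|\nabla_vu|$, the force contributes at most $C\delta\,\mathsf d(\mathsf d+\mathsf d_1)$. Altogether,
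\begin{equation}\label{c2}
\dt(\SM h,h)+\tfrac14\mathsf a^2\le CR^{-1}\mathsf z^2+C\mathsf d^2+C\delta\,\mathsf d_1^2+\Err.
\end{equation}

\medskip\noindent\textbf{Step 3. The field.}
Now take the Fourier transform in $x$ only, and let $|k|\ge1$ and $\omega=k/|k|$. The subscript $\perp$ denotes the component orthogonal to $\omega$. Put $\tilde b=-\omega\times\hat b$ and $z_\sigma=\hat e_\perp+\sigma\tilde b$ for $\sigma=\pm1$. With $\zeta=(\widehat{r''}-\jj(\hat h))_\perp$, the Maxwell equations give
\begin{equation}\label{pol}
\partial_t\hat e_\perp=-i|k|\tilde b+\zeta,\qquad\partial_t\tilde b=-i|k|\hat e_\perp,\qquad\partial_tz_\sigma+i\sigma|k|z_\sigma=\zeta.
\end{equation}
We test $\hat h$ near the resonant planes $\omega\cdot v=\sigma$ by setting
\[
\psi_\sigma=R\,e^{-R^2(\omega\cdot v-\sigma)^2}v_\perp\,q\mm,\qquad y_\sigma=\lr{\hat h,\psi_\sigma}\in\mathbb C^3.
\]
Then $\lr{\hat e\cdot\phi,\psi_\sigma}=c_R\hat e_\perp$, where
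\[
c_R=\sqrt{2/\pi}\int_\R e^{-s^2}e^{-(1+s/R)^2/2}\dd s\sim1
\]
uniformly in $R\ge1$. The kinetic equation yields
\begin{equation}\label{ys}
\partial_ty_\sigma+i\sigma|k|y_\sigma=c_R\hat e_\perp-i|k|\lr{\hat h,(\omega\cdot v-\sigma)\psi_\sigma}+p_\sigma,
\end{equation}
where $p_\sigma$ is the pairing of $\psi_\sigma$ with the transform of $r+r'-Lh-K\cdot\nabla_vh$.

The function $(\omega\cdot v-\sigma)\psi_\sigma$ equals $se^{-s^2}v_\perp q\mm$ at $s=R(\omega\cdot v-\sigma)$. Its image under $1-R^{-2}\Delta_v$ thus has $L^2_v$ norm $O(R^{-1/2})$, and so
\begin{equation}\label{slab}
|\lr{\hat h,(\omega\cdot v-\sigma)\psi_\sigma}|\lesssim R^{-1/2}|\lr{D_v/R}^{-3/2}\hat h|_0.
\end{equation}
Define
\[
\mathfrak I=-{\rm Re}\int_{|k|\ge1}\Big(\frac1{|k|}\sum_{\sigma=\pm1}y_\sigma\cdot\overline{z_\sigma}+\frac{c_R}{|k|^2}\,i\hat e_\perp\cdot\overline{\tilde b}\Big)\dd k,
\]
so that $|\mathfrak I|\le C_R(\|h\|^2+\|z\|^2)$. The oscillating terms of \eqref{pol} and \eqref{ys} cancel in $\partial_t(y_\sigma\cdot\overline{z_\sigma})$. Moreover $z_1+z_{-1}=2\hat e_\perp$, and
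\[
\partial_t{\rm Re}\big(i\hat e_\perp\cdot\overline{\tilde b}\big)=|k|\big(|\tilde b|^2-|\hat e_\perp|^2\big)+{\rm Re}\big(i\zeta\cdot\overline{\tilde b}\big).
\]
Using \eqref{slab}, we arrive at
\[
\dt\mathfrak I+c_R\int_{|k|\ge1}\frac{|\hat e_\perp|^2+|\tilde b|^2}{|k|}\dd k\le C\mathsf a\,\mathsf z+C\sum_\sigma\int_{|k|\ge1}\Big(\frac{|p_\sigma||\hat z|+|y_\sigma||\zeta|}{|k|}+\frac{|\zeta||\hat z|}{|k|^2}\Big)\dd k.
\]
In $p_\sigma$ we move $\nabla_v$ onto $\psi_\sigma$. The last integral is then at most $C_R((\mathsf d+\mathsf r)\mathsf l+\mathsf r\,\mathsf z)$, which is of type $\Err$. Finally, $|\tilde b|=|\hat b|$, while the frequencies $|k|\le1$ and the longitudinal part of $e$ are controlled by $\mathsf l$. Therefore
\begin{equation}\label{c3}
\dt\mathfrak I+c_*\mathsf z^2\le C_*\mathsf a^2+\Err,
\end{equation}
with $c_*,C_*>0$ independent of $R$.

\medskip\noindent\textbf{Step 4. Conclusion.}
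Add $8C_*\times$\eqref{c2} to \eqref{c3}, and fix $R$ so large that the term containing $R^{-1}\mathsf z^2$ is at most $\frac12c_*\mathsf z^2$. Then add $A\times$\eqref{c1}, with $A$ so large that $\mathsf d^2$ is absorbed and
\[
\mathfrak E:=A(\|h\|^2+\|z\|^2)+8C_*(\SM h,h)+\mathfrak I\sim\|h\|^2+\|z\|^2.
\]
Choosing $\epsilon$ small in $\Err$ finishes the proof.
\end{proof}

\section{Global existence of the Vlasov-Maxwell-Boltzmann system}\label{S3}

We derive the a priori estimates for one solution and for a difference at the same time. Let $T_1<\infty$ and $\nF\le\delta$, where $\delta$ is small. All solutions below are $\delta$-small on $[0,T_1]$. There are two cases.
\begin{itemize}
\item \emph{Case A.} $U=U^1$ is a solution obtained by finitely many applications of Lemma \ref{A2}. We put $U^2=0$, $\iota=1$, $(n,\ell)=(N,2)$ and $s_0=s_1=\frac12$.
\item \emph{Case B.} $U=U^1-U^2$ is the difference of two solutions. We put $\iota=0$, $(n,\ell)=(N-2,1)$ and $s_1=1-\varepsilon$, and we let $-1+\varepsilon\le s_0\le\frac12$.
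\end{itemize}
By \eqref{P}, \eqref{Gam} and Lemma \ref{Lprod}, $\partial_tU^i$ is bounded in $H^{N-1}_1$. This justifies all the computations below except Lemma \ref{wt} in Case A, for which we use the regularity in Lemma \ref{A2}.

Set
\[
\theta=\frac{s_1-s_0}2\in[0,1),\qquad\sigma_0=\max\{s_0,0\},\qquad\theta_0=\frac{\sigma_0-s_0}2\in[0,\tfrac12).
\]
For a function $a(t)$ we write $a^*=\sup_{0\le t\le T_1}(1+t)^\theta a(t)$. Define
\begin{gather*}
\CX(t)=\|W(t)\|_{H^n_\ell},\qquad\CY(t)=\|U(t)\|_{\dB{s_1}}+\iota\nF,\qquad\CZ=\CX+\CY,\\
\CA=\CX^*+\CY^*+\sup_{0\le t\le T_1}(1+t)^{\theta_0}\|U(t)\|_{\dB{\sigma_0}},\\
\CI=\|U(0)\|_{X^{s_0,n}_\ell}+\|W(0)\|_{B^{n+(1+\theta)/2}_{2,\infty}}+\iota\nF.
\end{gather*}
We assume $\CI<\infty$. Then $\CA<\infty$, because $\sigma_0\geq0$ and $U(t)-U(0)$ is bounded in $H^1$ on $[0,T_1]$.

The force $K=q(E^1+v\times B^1)+G$ satisfies \eqref{Kc} with $C\delta$ in place of $\delta$, and $|\partial^\mu K|\lesssim\delta\lr v$ for $|\mu|\le3$. Since $Lf^\flat=0$ and $\jj(f^\flat)=0$, we have
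\begin{equation}\label{weq}
\left\{\begin{aligned}
&\partial_tw+v\cdot\nabla_xw+Lw-E\cdot\phi=g+g_0,\\
&\partial_tE-\nabla_x\times B+\jj(w)=-\iota J,\qquad\partial_tB+\nabla_x\times E=0,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
g&=-K\cdot\SD f+\Gamma(f^1,f)+\CN(U,U^2),\\
g_0&=\chi\FP(v\cdot\nabla_xf-g)-v\cdot\nabla_xf^\flat+\iota(1-\chi\FP)(G\cdot v\,\mm).
\end{align*}
As $s_1<1$, we have $\|\chi\nabla_xU\|\lesssim\CY$. Together with Lemma \ref{Lprod}, this gives
\begin{equation}\label{g0}
\|g\|\lesssim\delta\CZ,\qquad\|g_0\|_{H^{n+1}_\ell}\lesssim\CY+\delta\CX.
\end{equation}

\subsection{The structure of the Lorentz force}
For $Z=(E,B)$, let $\mathbb T=E\otimes E+B\otimes B-\frac12|Z|^2{\rm Id}$ be the Maxwell stress tensor, and put
\begin{align*}
\Theta(Z)&=\tfrac12(E\times B)\cdot v\,\mm+\tfrac1{12}|Z|^2(|v|^2-3)\mm,\\
\Xi(Z)&=\tfrac12(\mathbb Tv)\mm-\tfrac16(E\times B)(|v|^2-3)\mm+v\,\Theta(Z),\\
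\mathcal R(Z)&=-\tfrac12(J\times B)\cdot v\,\mm-\tfrac16(J\cdot E)(|v|^2-3)\mm.
\end{align*}
The next lemma is the electromagnetic counterpart of \cite[Section 3.2]{DNY}.

\begin{lem}\label{nf}
If $U$ is a solution of \eqref{P}, then $(f+\Theta(Z),E,B)$ solves \eqref{lin} with $J'=J$ and
\[
g^{\rm mic}=\IP\CN(U,U),\qquad g'=\nabla_x\cdot\Xi(Z)+\mathcal R(Z)-G\cdot\SD f+G\cdot v\,\mm.
\]
\end{lem}

\begin{proof}
Use $\sqrt M\,\SD f=\nabla_v(\sqrt Mf)$ and integrate by parts in $v$. Since $|v_i\mm|_0^2=2$ and $|(|v|^2-3)\mm|_0^2=12$,
\[
\FP\CN(U,U)=\tfrac12(\rho E+\jj\times B)\cdot v\,\mm+\tfrac16(\jj\cdot E)(|v|^2-3)\mm.
\]
Eliminating $\rho$ and $\jj$ by the Maxwell equations gives
\begin{align*}
\rho E+\jj\times B&=-\partial_t(E\times B)+\nabla_x\cdot\mathbb T-J\times B,\\
\jj\cdot E&=-\tfrac12\partial_t|Z|^2-\nabla_x\cdot(E\times B)-J\cdot E.
\end{align*}
Thus $\FP\CN(U,U)+(\partial_t+v\cdot\nabla_x)\Theta=\nabla_x\cdot\Xi+\mathcal R$. We have $L\Theta=0$. The functions $\Theta,\Xi,\mathcal R$ have equal components for the two species, so they carry neither charge nor current. The terms containing $G$ have zero mass for each species. Hence $\rho(g')=0$.
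\end{proof}

\subsection{A priori estimates at low frequencies}

\begin{lem}\label{low}
For $j_0\ge1$, $s_0\le s\le s_1$ and $0\le t\le T_1$,
\[
(1+t)^{\frac{s-s_0}2}\|U(t)\|_{\dB s}\le C_{j_0}(\CI+\delta\CA)+C2^{-j_0}\CX^*,
\]
with $C$ independent of $j_0$.
\end{lem}

\begin{proof}
For $j>j_0$ we have $\dot\Delta_jU=\dot\Delta_jW$, which gives the last term. Let $j\le j_0$. Put $\widetilde\Theta=\Theta(Z^1)-\Theta(Z^2)$ and $\widetilde\Xi=\Xi(Z^1)-\Xi(Z^2)$. By Lemma \ref{nf}, $(f+\widetilde\Theta,E,B)$ solves \eqref{lin} with $J'=\iota J$ and
\[
g^{\rm mic}=\IP\big(\CN(U^1,U)+\CN(U,U^2)\big),\qquad g'=\nabla_x\cdot\widetilde\Xi+\mathcal R(Z)-G\cdot\SD f+\iota G\cdot v\,\mm.
\]
For $\sigma\in\{\sigma_0,s_1\}$, the splitting $f=f^\flat+w$ shows that
\[
\|(\lr vf,\lr v\nabla_vf,Z)\|_{\dB\sigma}\lesssim\|U\|_{\dB\sigma}+\CX\lesssim(1+t)^{-\frac{\sigma-s_0}2}\CA.
\]
The same norm of $U^i$, with $\sigma=\frac12$, is $O(\delta)$. Let $\varpi(y)=\min\{y^{-\theta_0},y^{-\theta}\}$. By \eqref{Gam} and \eqref{prod},
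\begin{align}
2^{js_0}\|\dot\Delta_j(g^{\rm mic},\widetilde\Theta,\widetilde\Xi)\|&\lesssim\delta\CA\,2^j\varpi\big(4^j(1+t)\big),\label{l1}\\
2^{js_0}\|\dot\Delta_j(g',J')\|&\lesssim(\delta\CA+\iota\nF)\,4^j\big(4^j(1+t)\big)^{-\theta}.\label{l2}
\end{align}
In \eqref{l1} we used both values of $\sigma$. In \eqref{l2} we used $\sigma=s_1$, and the fact that $s_0=\frac12$ and $\theta=0$ when $\iota=1$.

Insert these bounds in \eqref{block} and rescale time by $4^j$. Since $2\theta_0<1$ and $\theta<1$, \eqref{conv} applies to both integrals. The terms $\widetilde\Theta(t)$ and $\widetilde\Theta(0)$ are handled by \eqref{l1} and the inequality $2^j\varpi(4^j(1+t))\le C_{j_0}(1+4^jt)^{-\theta}$. We obtain
\[
2^{js_0}\|\dot\Delta_jU(t)\|\le C_{j_0}(1+4^jt)^{-\theta}(\CI+\delta\CA).
\]
Multiplying by $2^{j(s-s_0)}$ proves the lemma.
\end{proof}

\subsection{A priori estimates at high frequencies}

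\begin{lem}\label{top}
If $\delta$ is small, then
\[
\big(\|W\|_{B^{n+(1-\theta)/2}_{2,\infty}}\big)^*\lesssim\CI+\CZ^*.
\]
\end{lem}

\begin{proof}
\textbf{Step 1. Smoothing operators.}
For $\lambda\ge1$ and a small $\kappa\in(0,1)$ to be fixed, let
\[
\Sm=\Sm_\lambda=(1-\lambda^{-2}\Delta_\kappa)^{-1},\qquad\Delta_\kappa=\Delta_x+\kappa^2\Delta_v.
\]
On functions of $x$ alone, $\Sm=(1-\lambda^{-2}\Delta_x)^{-1}$. All constants below are independent of $\lambda$, and they are independent of $\kappa$ unless indicated. For $|\mu|\le2$ and $|p|\le1$, the operator $\lambda^{-|\mu|}\partial^\mu\Sm$ has norm at most $C_\kappa$ on $L^2_p$. The symbol of $\lambda^{-2}\Sm$ is at most $\lr k^{-2}$.

For $0<\sigma<1$, with constants depending on $\kappa$ and $\sigma$,
\begin{equation}\label{Kf}
\|W\|_{B^{n+\sigma}_{2,\infty}}\sim\|W\|_{H^n}+\sup_{\lambda\ge1}\lambda^{\sigma-1}\sum_{|\gamma|=n+1}\|\Sm_\lambda\partial^\gamma W\|.
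\end{equation}
Indeed, the block at frequency $2^j$ is controlled by taking $\lambda=2^j$. The converse follows from $\sum_{j\ge0}2^{j(1-\sigma)}(1+4^j\lambda^{-2})^{-1}\lesssim\lambda^{1-\sigma}$.

For an operator $\ST$, let $\ST_i=[\partial_i,\ST]$ and $\ST_{ii}=[\partial_i,\ST_i]$, where $\partial_i$ runs over the six variables. Then
\begin{equation}\label{comm}
\Sm\ST\Sm^{-1}=\ST+\lambda^{-2}\Sm[\Delta_\kappa,\ST],\qquad[\partial_i^2,\ST]=2\partial_i\ST_i-\ST_{ii}.
\end{equation}
Say that $\ST$ has \emph{size} $a$ if $\ST$, $\ST_i$ and $\ST_{ii}$ map $L^2_{1/2}$ to $L^2_{-1/2}$ with norm at most $a$. In that case
\begin{equation}\label{size}
\|(\Sm\ST\Sm^{-1}-\ST)h\|_{-1/2}\le C_\kappa a\lambda^{-1}\|h\|_{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2. The smoothed equations.}
For $|\gamma|=n+1$ and $|\alpha|=n+1$ respectively, put
\begin{gather*}
h_\gamma=\Sm\partial^\gamma w,\qquad z_\alpha=(e_\alpha,b_\alpha)=\Sm\partial_x^\alpha(E,B),\\
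\CD_\lambda^2=\sum_\gamma\|h_\gamma\|_{1/2}^2+\sum_\alpha\|z_\alpha\|^2_{H^{-1/2}}.
\end{gather*}
We abbreviate $h_\alpha=h_{(\alpha,0)}$. These functions are bounded in $H^1_1$ and Lipschitz in time in $L^2$. Using $\nabla_x\cdot E=\rho(f)$, we have
\begin{equation}\label{lot}
\lambda^{-1}\|h_\gamma\|_{1/2}\le C_\kappa\CX,\qquad\|\lr{D_x}^{-1}(h_\alpha,z_\alpha,\nabla_x\cdot e_\alpha)\|\lesssim\CZ.
\end{equation}
We claim that $(h_\alpha,z_\alpha)$ solves \eqref{lin2} with sources $r_{(\alpha,0)},r'_\alpha,r''_\alpha$, and that for $\gamma=(\alpha,\beta)$ with $\beta\ne0$,
\begin{equation}\label{hb}
(\partial_t+v\cdot\nabla_x+K\cdot\nabla_v+L)h_\gamma=r_\gamma-\sum_{i=1}^3\beta_ih_{(\alpha+\mathbf e_i,\beta-\mathbf e_i)},
\end{equation}
where $\mathbf e_i$ are the unit multi-indices and
\begin{equation}\label{rem}
\|r_\gamma\|_{-1/2}+\|r'_\alpha\|_{H^{-1/2}_xH^2_v}+\|r''_\alpha\|_{H^{1/2}}\le(\kappa+C_\kappa\delta)\CD_\lambda+C_\kappa\CZ.
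\end{equation}
To prove this, apply $\Sm\partial^\gamma$ to \eqref{weq}. The term $g_0$ is covered by \eqref{g0}. We consider the others in turn.

\emph{Transport.} The commutator $[\partial^\gamma,v\cdot\nabla_x]$ gives the sum in \eqref{hb}. By \eqref{comm}, commuting with $\Sm$ gives $2\kappa^2\lambda^{-2}\Sm\nabla_x\cdot\nabla_vh_\gamma$. This has norm at most $\kappa\|h_\gamma\|$, because $2\kappa^2|k||\eta|\le\kappa(|k|^2+\kappa^2|\eta|^2)$.

\emph{Linear collisions.} By \eqref{Gam}, $\|[\partial^\gamma,L]w\|\lesssim\CX$ and $L$ has size $C$. Hence \eqref{size} and \eqref{lot} give $\|\Sm\partial^\gamma Lw-Lh_\gamma\|_{-1/2}\le C_\kappa\CX$.

\emph{Linear coupling.} If $\beta\ne0$, then $\|\partial^\gamma(E\cdot\phi)\|\lesssim\CX$. If $\beta=0$, then
\begin{align*}
\Sm(\partial_x^\alpha E\cdot\phi)&=e_\alpha\cdot\phi+\kappa^2\lambda^{-2}\Sm(e_\alpha\cdot\Delta_v\phi),\\
\Sm\partial_x^\alpha\jj(w)&=\jj(h_\alpha)-\kappa^2\lambda^{-2}\Sm\lr{h_\alpha,\Delta_v\phi}.
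\end{align*}
By \eqref{lot}, the two errors are $O(\CZ)$ in $L^2_{x,v}$ and in $H^1_x$, respectively. The second error and $-\iota\Sm\partial^\alpha_xJ$ make up $r''_\alpha$.

\emph{Nonlinear terms.} Expand $\partial^\gamma g$ by the Leibniz rule. Write $f=f^\flat+w$ in each factor $f$ carrying more than $n$ derivatives. Let $\bar f=f$ in Case A and $\bar f=f^2$ in Case B, and recall that $n+2=N$ in Case B. By \eqref{Gam} and Lemma \ref{Lprod}, every term is $O(\delta\CZ)$ in $L^2$, except for the following:
\begin{itemize}
\item[(a)] $-K\cdot\nabla_v\partial^\gamma w$;
\item[(b)] $\Gamma(f^1,\partial^\gamma w)$, $\Gamma(\partial^\gamma w,\bar f)$, $\frac12(K\cdot v)\partial^\gamma w$, and multiples of $\partial^\mu K\cdot\nabla_v\partial^{\gamma-\mu}w$ with $|\mu|=1$;
\item[(c)] $\Psi\,\partial_x^\alpha Z:=-q(\partial^\alpha_xE+v\times\partial_x^\alpha B)\cdot\SD\bar f$, when $\beta=0$.
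\end{itemize}

For (a), use \eqref{comm} and the identity
\[
[\partial_i^2,K\cdot\nabla_v]h=\nabla_v\cdot\big(2\partial_i((\partial_iK)h)-(\partial_i^2K)h\big).
\]
They show that $\Sm(K\cdot\nabla_v\partial^\gamma w)-K\cdot\nabla_vh_\gamma$ has norm at most $C_\kappa\delta\|h_\gamma\|_{1/2}$ in $L^2_{-1/2}$.

Each term in (b) is a sum of expressions $\ST\Sm^{-1}h_{\gamma'}$ with $|\gamma'|=n+1$. By \eqref{Gam} and the Sobolev embedding, $\ST$ has size $C\delta$. After applying $\Sm$, these terms are bounded in $L^2_{-1/2}$ by $C_\kappa\delta\CD_\lambda$, thanks to \eqref{size}.

For (c), put $r_\alpha'=\Sm(\Psi\partial_x^\alpha Z)$. Since $\partial_x^\alpha Z=z_\alpha-\lambda^{-2}\Delta_xz_\alpha$,
\[
\|r'_\alpha\|_{H^{-1/2}_xH^2_v}\le\|\Psi z_\alpha\|_{H^{-1/2}_xH^2_v}+\|\Psi\Delta_xz_\alpha\|_{H^{-5/2}_xH^2_v}.
\]
As $N\ge6$, the coefficient $\Psi$ has norm $O(\delta)$ in $H^3_x(H^2_v)+W^{3,\infty}_x(H^2_v)$. Both $H^3(\R^3)$ and $W^{3,\infty}(\R^3)$ act by multiplication on $H^3$ and on $L^2$. By duality and interpolation, multiplication by $\Psi$ maps $H^s_x$ to $H^s_xH^2_v$ for $-3\le s\le0$, with norm $O(\delta)$. Hence the right-hand side above is at most $C\delta\|z_\alpha\|_{H^{-1/2}}$. This proves \eqref{rem}.

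\medskip\noindent\textbf{Step 3. A Lyapunov inequality.}
Apply Proposition \ref{core} to $(h_\alpha,z_\alpha)$. We have $\mathsf l\lesssim\CZ$ by \eqref{lot}. Also $\|\lr{D_x}^{-1}\nabla_vh_\alpha\|_{1/2}\lesssim\CD_\lambda$, because $\partial_{v_j}h_\alpha=\partial_{x_i}h_{(\alpha-\mathbf e_i,\mathbf e_j)}$ whenever $\alpha_i\geq1$.

If $\beta\ne0$, an integration by parts in $v$ gives $\|\FP h_\gamma\|_{1/2}\lesssim\CX$. So \eqref{hb} and \eqref{coer} yield
\[
\dt\|h_\gamma\|^2+c\|h_\gamma\|_{1/2}^2\lesssim\sum_{|\beta'|=|\beta|-1}\|h_{\gamma'}\|^2+\|r_\gamma\|_{-1/2}^2+\CX^2.
\]
For a small $\epsilon_0>0$ depending only on $N$, set
\[
\CH_\lambda=\sum_\alpha\mathfrak E(h_\alpha,z_\alpha)+\sum_{\gamma:\,\beta\ne0}\epsilon_0^{|\beta|}\|h_\gamma\|^2\sim\sum_\gamma\|h_\gamma\|^2+\sum_\alpha\|z_\alpha\|^2.
\]
Summing the inequalities and using \eqref{rem}, we find
\[
\dt\CH_\lambda+c\CD_\lambda^2\le C(\kappa^2+C_\kappa\delta)\CD_\lambda^2+C_\kappa\CZ^2.
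\]
We now fix $\kappa$ small and then take $\delta$ small. This gives
\begin{equation}\label{Ly}
\dt\CH_\lambda+c\CD_\lambda^2\le C\CZ^2\qquad\text{for all }\lambda\ge1.
\end{equation}

\medskip\noindent\textbf{Step 4. Recursion in $\lambda$.}
Let $\Lambda\ge2$. For $|k|\ge\Lambda\lambda$,
\[
(1+|k|^2\lambda^{-2})^{-1}\le2\Lambda^{-2}\big(1+|k|^2(\Lambda\lambda)^{-2}\big)^{-1}.
\]
Splitting $z_\alpha$ at this frequency gives $\CH_\lambda\le C\Lambda\lambda\CD_\lambda^2+C\Lambda^{-4}\CH_{\Lambda\lambda}$. With $\mu=c/(\Lambda\lambda)$, \eqref{Ly} becomes
\begin{equation}\label{ode}
\dt\CH_\lambda+\mu\CH_\lambda\le C\CZ^2+C\mu\Lambda^{-4}\CH_{\Lambda\lambda},
\end{equation}
where $c$ and $C$ do not depend on $\Lambda$. Put
\[
a(\lambda)=\sup_{0\le t\le T_1}(\lambda+t)^{2\theta}\CH_\lambda(t).
\]
By \eqref{Kf}, $\CH_\lambda(0)\lesssim\lambda^{1-\theta}(\CI+\CZ^*)^2$. We also have $(\lambda+t)^{2\theta}e^{-\mu t}\le C_\Lambda\lambda^{2\theta}$, and \eqref{conv} gives
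\begin{gather*}
\int_0^te^{-\mu(t-\tau)}(1+\tau)^{-2\theta}\dd\tau\le C_\Lambda\lambda^{1+\theta}(\lambda+t)^{-2\theta},\\
\mu\int_0^te^{-\mu(t-\tau)}(\Lambda\lambda+\tau)^{-2\theta}\dd\tau\le C(\Lambda\lambda+t)^{-2\theta}.
\end{gather*}
For the first bound, use $(1+\tau)^{-2\theta}\le\lambda^{-\theta}\min\{y^{-\theta},y^{-2\theta}\}$ with $y=\tau/\lambda$. For the second, rescale time by $\Lambda\lambda$. Integrating \eqref{ode}, we get
\begin{equation}\label{rec}
a(\lambda)\le C_\Lambda\lambda^{1+\theta}(\CI+\CZ^*)^2+C'\Lambda^{-4}a(\Lambda\lambda),
\end{equation}
with $C'$ independent of $\Lambda$.

Since $\theta<1$, we can fix $\Lambda$ with $C'\Lambda^{2\theta-2}\le\frac12$. The crude bound $\CH_\lambda\lesssim\lambda^2\CZ^2$ gives $a(\lambda)\lesssim\lambda^{2+2\theta}(\CZ^*)^2$. Thus $(C'\Lambda^{-4})^ma(\Lambda^m\lambda)\to0$ as $m\to\infty$, and iterating \eqref{rec} yields $a(\lambda)\lesssim\lambda^{1+\theta}(\CI+\CZ^*)^2$. The lemma follows from \eqref{Kf} with $\sigma=(1-\theta)/2$, since $\|\partial_x^\alpha\chi B\|\lesssim\CY$.
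\end{proof}

\subsection{A priori estimates with weights and for the microscopic part}

\begin{lem}\label{wt}
If $\delta$ is small, then $\CX^*\lesssim\CI+(\|W\|_{H^n})^*+\CY^*$.
\end{lem}

\begin{proof}
Let $\CD=\|w\|_{H^n_{\ell+1/2}}$. For $|\gamma|\le n$, apply $\partial^\gamma$ to \eqref{weq}$_1$ and pair with $\lr v^{2\ell}\partial^\gamma w$. After summation, the term $\nu\partial^\gamma w$ gives $c\CD^2$. The operator $\mathcal K$ and the commutators of $\partial^\gamma$ with $\nu$ and $v\cdot\nabla_x$ contribute at most $C\|w\|^2_{H^n_\ell}$. The term $K\cdot\nabla_v\partial^\gamma w$ contributes $O(\delta\CD^2)$ after an integration by parts. By \eqref{Gam} and Lemma \ref{Lprod},
\[
\|\partial^\gamma g+K\cdot\nabla_v\partial^\gamma w\|_{\ell-1/2}\lesssim\delta\|U\|_{X^{s_1,n}_{\ell+1/2}}+\sum_{i=1}^2\|U^i\|_{X^{1/2,N}_{\ell+1/2}}\|U\|_{X^{s_1,n}_0}.
\]
The sum is bounded by a constant times the first term. In Case A this holds because $U^1=U$ and $\|U\|_{X^{s_1,n}_0}\le\delta$. In Case B it holds because $\ell+\frac12\le2$. Now use
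\[
\|U\|_{X^{s_1,n}_{\ell+1/2}}\lesssim\CD+\|W\|_{H^n}+\CY,\qquad\|w\|_{H^n_\ell}\le\epsilon\CD+C_\epsilon\|w\|_{H^n},
\]
together with \eqref{g0}. We obtain
\[
\dt\|w\|_{H^n_\ell}^2+c\CD^2\lesssim\|W\|_{H^n}^2+\CY^2.
\]
Gr\"onwall's inequality and \eqref{conv} complete the proof.
\end{proof}

\begin{lem}\label{zero}
For every $\epsilon>0$, $\ (\|W\|)^*\le C\CI+(\epsilon+C\delta)\CX^*+C_\epsilon\CY^*$.
\end{lem}

\begin{proof}
The microscopic part $u=\IP f$ satisfies
\[
\partial_tu+Lu-E\cdot\phi=g_1,\qquad\partial_tE+\jj(u)=g_2,
\]
with $g_1=\IP(g-v\cdot\nabla_xf+\iota G\cdot v\,\mm)$ and $g_2=\nabla_x\times B-\iota J$. Therefore
\begin{gather*}
\tfrac12\dt\big(\|u\|^2+\|E\|^2\big)+(Lu,u)=(g_1,u)+(g_2,E),\\
\dt(\jj(u),E)=2\|E\|^2+(\lr{g_1-Lu,\phi},E)-\|\jj(u)\|^2+(\jj(u),g_2).
\end{gather*}
Subtracting a small multiple of the second identity from the first, we get a functional $\CH\sim\|u\|^2+\|E\|^2$ with
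\[
\dt\CH+c\CH\lesssim\|g_1\|_{-1/2}^2+\|g_2\|^2\lesssim\CX\|\nabla_xW\|+\delta^2\CX^2+\CY^2.
\]
Here we used \eqref{g0} and $\|\nabla_xw\|_{1/2}^2\le\CX\|\nabla_xw\|$. Splitting frequencies gives $\|\nabla_xW\|\le\epsilon\CX+C_\epsilon\CY$. Finally $\|W\|\lesssim\|u\|+\|E\|+\CY$, because $w=u+(1-\chi)\FP f$ and $s_1>0$. We conclude by Gr\"onwall's inequality, after renaming $\epsilon$.
\end{proof}

\subsection{Proof of global existence}
We first combine the preceding estimates.

\begin{prop}\label{apr}
There are $\delta,C>0$, independent of $T_1$, such that in both cases
\[
\CX^*+\big(\|W\|_{B^{n+(1-\theta)/2}_{2,\infty}}\big)^*+\sup_{0\le t\le T_1}(1+t)^{\frac{s-s_0}2}\|U(t)\|_{\dB s}\le C\CI,\qquad s_0\le s\le s_1.
\]
\end{prop}

\begin{proof}
Since $\theta<1$, we have
\[
\|W\|_{H^n}\le\epsilon\|W\|_{B^{n+(1-\theta)/2}_{2,\infty}}+C_\epsilon\|W\|.
\]
Lemmas \ref{top} and \ref{wt} thus give $\CX^*\lesssim\CI+(\|W\|)^*+\CY^*$. By Lemma \ref{zero}, $\CX^*\lesssim\CI+\CY^*$ for small $\delta$. Lemma \ref{low} with $s=\sigma_0$ and $s=s_1$ now yields
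\[
\CA\le C_{j_0}(\CI+\delta\CA)+C2^{-j_0}\CA.
\]
Choose $j_0$ large and then $\delta$ small. As $\CA$ is finite, $\CA\lesssim\CI$. The remaining bounds follow from Lemmas \ref{low} and \ref{top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In Case A we have $\theta=0$ and $\CI=\|U_0\|_{\CE^N}+\nF$. Proposition \ref{apr} then gives \eqref{T1e}, with some $C_0\ge1$, on any interval $[0,T_1]$ on which the solution is $\delta$-small. Let $\delta_2,T_0,C_2$ be as in Lemma \ref{A2}, and choose $\delta_0$ so that
\[
(C_0+1)\delta_0\le\delta_2,\qquad C_2(C_0+1)\delta_0\le\delta.
\]
Suppose that the solution has been constructed on $[0,mT_0]$ and satisfies \eqref{T1e} there. Lemma \ref{A2} extends it to a $\delta$-small solution on $[0,(m+1)T_0]$, and Proposition \ref{apr} gives \eqref{T1e} on the longer interval. By induction the solution is global. Non-negativity is preserved at each step. Uniqueness follows, after decreasing $\delta_0$, from Case B of Proposition \ref{apr} with $\varepsilon=\frac14$ and $\CI=0$.
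\end{proof}

\section{Uniform stability of the Vlasov-Maxwell-Boltzmann system}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
The difference $\widetilde U$ falls under Case B on every interval $[0,T_1]$. For $s_0\in[-1+\varepsilon,\frac12]$ we have $\theta\le1-\varepsilon$ and $2\theta_0\le1-\varepsilon$, so the constants of Section \ref{S3} are uniform in $s_0$. Since $n+\frac{1+\theta}2<N-1$,
\[
\CI\lesssim\|\widetilde U(0)\|_{X^{s_0,N-1}_1}.
\]
Applying Proposition \ref{apr} and letting $T_1\to\infty$ gives \eqref{T2e}.
\end{proof}

The choice $s_0=\frac12$ requires no extra assumption on the data. Moreover, $\nF$ is invariant under time translation. Hence any two $\delta_1$-small solutions on $[t_0,\infty)$ satisfy
\begin{equation}\label{forget}
\|(U^1-U^2)(t)\|_{X^{1-\varepsilon,N-2}_1}\le C_1(1+t-t_0)^{-\frac14+\frac\varepsilon2}\|(U^1-U^2)(t_0)\|_{X^{1/2,N-1}_1}.
\end{equation}

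\section{Existence and stability of time-periodic solutions}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
We follow Serrin's scheme \cite{Serrin}, as do \cite{DN,DNY}. Choose $\delta$ with
\[
(2C_0+1)\delta\le\delta_0,\qquad C_0(2C_0+1)\delta\le\delta_1.
\]
For $m\in\mathbb N$, let $U^{(m)}$ be the solution on $[-m,\infty)$ with $U^{(m)}(-m)=0$. By Theorem \ref{T1}, its densities are non-negative and $\|U^{(m)}(t)\|_{\CE^N}\le C_0\nF$. For $m'\ge m$ and $t\ge-m$, \eqref{forget} gives
\[
\|(U^{(m')}-U^{(m)})(t)\|_{X^{1-\varepsilon,N-2}_1}\lesssim(1+t+m)^{-\frac14+\frac\varepsilon2}\nF.
\]
So $U^{(m)}$ converges in the Banach space $X^{1-\varepsilon,N-2}_1$, locally uniformly in $t\in\R$, to a limit $U_T$. This norm controls $\sup_x(|U|_1+|\nabla_vf|_1)$, so we can pass to the limit in \eqref{P} and in the inequalities $F_\pm\ge0$. Weak lower semicontinuity, applied to each dyadic block and to the norm of $H^N_2$, gives $\|U_T(t)\|_{\CE^N}\le C_0\nF$.

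Letting $t_0\to-\infty$ in \eqref{forget} shows that there is only one $\delta_1$-small solution on $\R$. If $\Phi(\cdot+T)=\Phi$, then $U_T(\cdot+T)$ is such a solution, and so it equals $U_T$. If $\Phi$ is independent of time, this holds for every $T$, and $U_T$ is stationary.

Now let $\|U_0\|_{\CE^N}\le2C_0\delta$. The solution $U$ is $\delta_1$-small, and \eqref{T3a} follows from \eqref{forget}. For \eqref{T3b}, put $s_0=\frac32-\frac3p\in[-1+\varepsilon,0]$. Bernstein's inequality gives $L^2_v(L^p_x)\hookrightarrow\dB{s_0}$. For $s_0<s<1-\varepsilon$ and $\widetilde U=U-U_T$, we have
\[
\|\widetilde U\|_{L^2_v(\dot H^s_x)}\le C_s\|\widetilde U\|_{\dB{s_0}}^{1-\vartheta}\|\widetilde U\|_{\dB{1-\varepsilon}}^{\vartheta},\qquad\vartheta=\frac{s-s_0}{1-\varepsilon-s_0}.
\]
Estimating both factors by \eqref{T2e} proves \eqref{T3b}.
\end{proof}

\appendix
\section{Analytic tools}

The following hard-sphere estimates are of a standard type. We include a proof because the local theory uses the absence of a loss of weight in the gain term.

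\begin{lem}\label{A1}
If $|\psi(v)|\lesssim e^{-|v|^2/8}$, then
\[
|\Gamma^{\rm g}_\psi(f,g)|_p\lesssim|f|_p|g|_0+|f|_0|g|_p\quad(p\ge0),\qquad|\Gamma_\psi^{\rm l}(f,g)|_p\lesssim|f|_{p+1}|g|_0\quad(p\in\R).
\]
\end{lem}

\begin{proof}
It suffices to treat scalar functions. The second bound follows from the Cauchy-Schwarz inequality in $v_*$. For the first, write $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$, so that the kernel becomes $\frac12|v-v_*|\dd\sigma$. By the Cauchy-Schwarz inequality,
\[
|\Gamma^{\rm g}_\psi(f,g)(v)|^2\lesssim\iint|v-v_*|^2|\psi(v_*)|\,|f(v')g(v_*')|^2\dd\sigma\dd v_*.
\]
Multiply by $\lr v^{2p}\lesssim\lr{v'}^{2p}+\lr{v_*'}^{2p}$, integrate in $v$, and exchange the pre- and post-collisional variables. It remains to bound $|v-v_*|^2\int_{\mathbb S^2}|\psi(v_*')|\dd\sigma$. This is four times the surface integral of $|\psi|$ over a sphere. It is uniformly bounded, since any sphere meets a ball of radius $r$ in a set of area $O(r^2)$.
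\end{proof}

Local solutions are obtained from the positivity-preserving iteration of Guo \cite{Guo}.

\begin{lem}\label{A2}
There are $\delta_2,T_0>0$ and $C_2\ge1$ with the following property. If $d:=\|U_0\|_{X^{1/2,N}_2}+\nF\le\delta_2$, then \eqref{P} has a $C_2d$-small solution on $[0,T_0]$ with $U(0)=U_0$ and
\[
w\in\mathcal C([0,T_0];H^N_2)\cap L^2(0,T_0;H^N_{5/2}).
\]
The energy identity holds for each $\lr v^2\partial^\gamma w$ with $|\gamma|\le N$, and non-negativity of $F_\pm$ is preserved.
\end{lem}

\begin{proof}
Let $U^{(0)}(t)=U_0$ and $K^{(m)}=q(E^{(m)}+v\times B^{(m)})+G$. Define $U^{(m+1)}$, with datum $U_0$, by the Maxwell evolution equations with current $\jj(f^{(m)})+J$ and by
\begin{multline*}
\big(\partial_t+v\cdot\nabla_x+K^{(m)}\cdot\SD+\nu\big)f^{(m+1)}+\Gamma^{\rm l}(f^{(m+1)},f^{(m)})\\
=\mathcal Kf^{(m)}+\Gamma^{\rm g}(f^{(m)},f^{(m)})+E^{(m)}\cdot\phi+G\cdot v\,\mm.
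\end{multline*}
In terms of $F^{(m+1)}_\pm$, this is a linear transport equation with an absorption term, whose source is the gain part of $Q(F^{(m)}_\pm,F^{(m)}_++F^{(m)}_-)$. It is solved along characteristics, and it preserves non-negativity.

Put $y_m=\|U^{(m)}-U_0^\flat\|^2_{H^N_2}$ and $\CD_m=\|f^{(m)}-f_0^\flat\|_{H^N_{5/2}}$. We have $(\nu-\mathcal K)f_0^\flat=0$ and $\jj(f_0^\flat)=0$. So $U_0^\flat$ enters the equations for $U^{(m+1)}-U_0^\flat$ only through $v\cdot\nabla_xf_0^\flat$ and $\nabla_x\times\chi B_0$, which are $O(d)$ in $H^N_2$, and through products covered by Lemma \ref{Lprod}.

We repeat the computation of Lemma \ref{wt}, first for smoothed data and coefficients of this linear problem. By Lemma \ref{A1}, an additional velocity weight falls only on $f^{(m+1)}$. As long as $y_m$ and $d$ are small, we obtain
\[
\dt y_{m+1}+c\CD_{m+1}^2\le C(y_{m+1}+y_m+d^2).
\]
For $T_0$ and $\delta_2$ small, induction gives $\sup_{[0,T_0]}y_m+\int_0^{T_0}\CD_m^2\dd t\lesssim d^2$ for all $m\geq1$. The same computation without derivatives or weights gives
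\[
\dt\|U^{(m+1)}-U^{(m)}\|^2\lesssim\|U^{(m+1)}-U^{(m)}\|^2+\|U^{(m)}-U^{(m-1)}\|^2.
\]
Hence $U^{(m)}-U_0^\flat$ converges in $\mathcal C([0,T_0];L^2)$. The limit obeys the same bounds and solves the evolution equations in \eqref{P}. The constraints propagate because $\partial_t\rho+\nabla_x\cdot\jj=0$ and $\nabla_x\cdot J=0$.

Finally, $u=\lr v^2\partial^\gamma w$ belongs to $L^\infty_tL^2\cap L^2_tL^2_{1/2}$. By the bounds in the proof of Lemma \ref{wt},
\[
(\partial_t+v\cdot\nabla_x+K\cdot\nabla_v)u\in L^2_tL^2_{-1/2}.
\]
The vector field $(v,K)$ is locally Lipschitz and divergence-free, and $|K\cdot v|\lesssim|v|$. Friedrichs' commutator lemma, followed by a cut-off in $x$ and $|v|$, gives the energy identity and the continuity of $u$ in $L^2$.
\end{proof}

\end{document}
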